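\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\OP}{\mathbb O\mathrm P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dv}{\,\mathrm dv}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Reciprocal sums in rank-one symmetric spaces]
{A short proof of the reciprocal-sum inequality for Neumann eigenvalues
in rank-one symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

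\begin{document}

\begin{abstract}
Let $\Omega$ be a bounded connected smooth domain in a rank-one symmetric
space of dimension $m$. In compact type, suppose that $\Omega$ lies in a ball
whose radius is a quarter of the injectivity radius. We give a short proof
that
\[
 \sum_{j=1}^m\frac1{\mu_j(\Omega)}\ge\frac m{\mu_1(B)},
\]
where $B$ is a geodesic ball of the same volume, and that only balls give
equality. Meng recently proved this in every case except for an interval of
volumes in the Cayley plane. Our argument treats both types together. It uses
a pointwise comparison with the ball, a symmetry of the curvature tensor, and
the Cauchy--Schwarz inequality. One further estimate settles the Cayley
interval.
\end{abstract}

\maketitle

\section{Introduction}

For a bounded connected domain $\Omega$ with smooth boundary in a Riemannian
manifold of dimension $m\ge2$, let
\[
 0=\mu_0(\Omega)<\mu_1(\Omega)\le\mu_2(\Omega)\le\cdots
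\]
be the eigenvalues of $-\Delta$ with Neumann boundary condition. Szeg\H{o}
\cite{Sz} and Weinberger \cite{We} showed that Euclidean balls maximize
$\mu_1$ at fixed volume. Ashbaugh and Benguria \cite{AB93} conjectured the
stronger inequality
\begin{equation}\label{eq:main}
 \sum_{j=1}^m\frac1{\mu_j(\Omega)}\ge\frac m{\mu_1(B_R)},
\end{equation}
where $B_R$ is a ball of radius $R$ with $|B_R|=|\Omega|$. The version with
$m-1$ terms is due to Xia and Wang \cite{XW} in Euclidean and hyperbolic
space, and to Benguria, Brandolini and Chiacchio \cite{BBC} in a hemisphere.
He, Li and Tang \cite{HLT} proved the conjecture by comparing the mass and
stiffness matrices of Weinberger's trial functions with those of the ball.
You and Zhang \cite{YZ} extended their proof to hyperbolic space and the
hemisphere. For Gaussian analogues see \cite{Ch}, and for stability see
\cite{LW}.

In rank-one symmetric spaces, the bound for $\mu_1$ goes back to Aithal and
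Santhanam \cite{AS}, and Meng and Wang \cite{MW} treated sums of fewer than
$m$ terms. Meng \cite{Me} then proved \eqref{eq:main} in noncompact type, and
in compact type for localized domains, with a restriction on $R$ in the Cayley
plane. His proof uses monotonicity properties of the radial eigenfunction, a
rearrangement on each ray, a positive projection on symmetric matrices built
separately for the associative and octonionic cases, and three matrix lemmas,
one of which relies on the operator Jensen inequality. We show that these
tools can be dispensed with.

\subsection{Main results}

Let $X$ be a rank-one symmetric space of dimension $m$, modelled on a division
algebra of real dimension $k$. We normalize the metric as in
Section~\ref{sec:geometry}, so that a compact $X$ has injectivity radius
$\pi/2$.

\begin{theorem}[Noncompact type]\label{thm:noncompact}
If $X$ is noncompact, every bounded connected domain $\Omega\subset X$ with
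smooth boundary satisfies \eqref{eq:main}. Equality holds exactly when
$\Omega$ is a geodesic ball.
\end{theorem}

\begin{theorem}[Compact type]\label{thm:compact}
If $X$ is compact, every connected domain $\Omega\subset X$ with smooth
boundary that lies in a geodesic ball of radius $\pi/8$ satisfies
\eqref{eq:main}. Equality holds exactly when $\Omega$ is a geodesic ball.
\end{theorem}

Theorem~\ref{thm:noncompact} is \cite[Theorem 1.1]{Me}.
Theorem~\ref{thm:compact} is proved in \cite[Theorem 1.3]{Me} when $k=m$ or
$\cot^2R\ge k-1$. Our proof of these two results is complete at the end of
Section~\ref{sec:proofs}. The only case they leave out is
\begin{equation}\label{eq:gap}
 X=\OP^2,\qquad \arctan(1/\sqrt7)<R\le\pi/8 .
\end{equation}
There \cite[Theorem 1.5]{Me} requires a balancing condition on $\Omega$, and
the general case is posed as an open question. We answer it in
Section~\ref{sec:cayley}.

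\subsection{Structure of the proof}

As in \cite{HLT,YZ,Me}, we use Weinberger's trial functions $G(r)\ip v\xi$ and
the trace form of the Ritz principle. Normalize their mass matrix $M$ to have
trace one, and let $K$ be their stiffness matrix. By Cauchy--Schwarz it
suffices to prove
\[
 \tr(KM)\le\mu_1(B_R)/m .
\]
We replace the angular coefficients of the metric in $K$ by their values at
$r=R$, and leave the factor $G^2$ untouched. The error is positive
semidefinite inside the ball and negative semidefinite outside, so its
integral is largest for the ball. What remains is an integral against
$G^2\dv$, the same measure that defines $M$. Its contribution to $\tr(KM)$ is
a constant plus a combination of two squared norms, whose sign can be read
off.

Two steps have counterparts in \cite{Me}. Identity \eqref{eq:hopf} below is a
scalar form of the Hopf projection constructed there; we derive it directly
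from the curvature tensor. The trace of a product of affine bounds for $K$ and
$M$ appears in the compact case of that paper; we work with $\tr(KM)$ itself.

Sections~\ref{sec:geometry} and~\ref{sec:tools} set up the geometry and the
trial functions. Section~\ref{sec:comparison} contains the main estimate, and
Section~\ref{sec:proofs} deduces the theorems apart from \eqref{eq:gap}.

\section{Rank-one geometry and eigenfunctions of the ball}\label{sec:geometry}

For symmetric endomorphisms of a Euclidean space we write
$\ip A{A'}=\tr(AA')$ and $\norm A^2=\ip AA$, and $A\succeq0$ means that $A$ is
positive semidefinite. Recall that $\ip A{A'}\ge0$ when $A,A'\succeq0$.

\subsection{Models and polar coordinates}

The space $X$ is a projective or hyperbolic space over
$\K=\R,\mathbb C,\mathbb H$ or $\mathbb O$, and $k=\dim_\R\K$. A round sphere
is given curvature $4$ and counted as the case $k=m$. Put
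\[
 (\varepsilon,s,c)=
 \begin{cases}
  (-1,\sinh r,\cosh r)&\text{in noncompact type},\\
  (+1,\sin r,\cos r)&\text{in compact type}.
 \end{cases}
\]
Fix $o\in X$, and let $S$ be the unit sphere of $T_oX$, with uniform
probability measure $\sigma$. For $\xi\in S$, let $P_\xi$ and $L_\xi$ be the
orthogonal projections onto $\R\xi$ and onto the $\K$-line through $\xi$,
which has real dimension $k$. We use two classical facts
\cite[Chapter 3]{Be}; passing to the noncompact dual only changes the sign of
the curvature tensor.
\begin{itemize}
\item The $\K$-lines cut $S$ into the fibers of the Hopf fibration. Thus
$L_\eta=L_\xi$ for every unit vector $\eta$ in the range of $L_\xi$.
\item With the metric suitably scaled, the Jacobi operator is
\begin{equation}\label{eq:jacobi}
 \operatorname{Rm}(\cdot,\xi)\xi
 =\varepsilon\bigl((I-L_\xi)+4(L_\xi-P_\xi)\bigr).
\end{equation}
\end{itemize}
By the Jacobi equation, the metric in polar coordinates $x=\exp_o(r\xi)$ is
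\[
 \mathrm dr^2+s^2|(I-L_\xi)\,\mathrm d\xi|^2+s^2c^2|L_\xi\,\mathrm d\xi|^2 ,
\]
and the volume density is $J=s^{m-1}c^{k-1}$. Hence, for $v\in T_oX$ and a
radial function $G$,
\begin{equation}\label{eq:gradient}
 \bigl|\nabla\bigl(G(r)\ip v\xi\bigr)\bigr|^2
 =\bigl\langle\bigl(G'^2P_\xi+G^2A_r(\xi)\bigr)v,v\bigr\rangle,
\end{equation}
where
\begin{equation}\label{eq:A}
 A_r(\xi)=p_r(I-L_\xi)+w_r(L_\xi-P_\xi),\qquad
 p_r=\frac1{s^2},\quad w_r=\frac1{s^2c^2}.
\end{equation}
The coefficients $p_r$ and $w_r$ decrease in $r$, on $(0,\infty)$ in
noncompact type and on $(0,\pi/4]$ in compact type. We set
$\kappa_r=\tr A_r(\xi)=(m-k)p_r+(k-1)w_r$.

\subsection{An identity for the Hopf lines}

\begin{lemma}\label{lem:hopf}
For all $\xi,\eta\in S$,
\begin{equation}\label{eq:hopf}
 \ip{L_\xi}{L_\eta}=k\ip{L_\xi}{P_\eta}.
\end{equation}
Moreover, the means of $P_\xi$, $L_\xi$ and $A_r(\xi)$ over $S$ are
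$\frac1mI$, $\frac kmI$ and $\frac{\kappa_r}mI$.
\end{lemma}

\begin{proof}
By \eqref{eq:jacobi},
\[
 \ip{\operatorname{Rm}(\eta,\xi)\xi}\eta
 =\varepsilon\bigl(1+3|L_\xi\eta|^2-4\ip\xi\eta^2\bigr).
\]
The left side is symmetric in $\xi$ and $\eta$, so $|L_\xi\eta|=|L_\eta\xi|$.
If $e_1,\dots,e_k$ is an orthonormal basis of the range of $L_\xi$, then
\[
 \ip{L_\xi}{L_\eta}=\sum_i|L_\eta e_i|^2=\sum_i|L_{e_i}\eta|^2
 =k|L_\xi\eta|^2=k\ip{L_\xi}{P_\eta}.
\]
The mean of $P_\xi$ is $I/m$ by rotational symmetry. Therefore the mean of
$\ip{L_\xi\eta}\eta=\ip{L_\eta}{P_\xi}$ over $\xi$ is $k/m$ for every
$\eta\in S$. The mean of $A_r$ now follows from \eqref{eq:A}.
\end{proof}

\subsection{The first eigenfunctions of a ball}

Let $R>0$, with $R<\pi/4$ in compact type. We quote the following from
\cite[Section 3]{AS}; see also \cite[Section 3.1]{MW}. One has
\begin{equation}\label{eq:ball}
 \lambda:=\mu_1(B_R)=\dots=\mu_m(B_R),
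\end{equation}
with eigenfunctions $g(r)\ip v\xi$, $v\in T_oX$, where $g$ is smooth on
$[0,R]$ and
\begin{equation}\label{eq:ode}
 (Jg')'=(\kappa_r-\lambda)Jg,\qquad g(0)=g'(R)=0,\qquad
 g'>0\ \text{on }[0,R).
\end{equation}
Define $G(r)=g(\min\{r,R\})$ for $r\ge0$.

\section{Centering and the variational bound}\label{sec:tools}

From now on $\Omega$ is as in Theorem~\ref{thm:noncompact} or
Theorem~\ref{thm:compact}, and $|B_R|=|\Omega|$. In compact type this gives
$R\le\pi/8$. The first lemma is Weinberger's centering argument \cite{We,AS}.

\begin{lemma}[Center]\label{lem:center}
The pole $o$ can be chosen so that $\int_\Omega G(r)\,\xi\dv=0$ and, in
compact type, $r\le\pi/4$ on $\Omega$.
\end{lemma}

\begin{proof}
Let $C\supset\Omega$ be a closed geodesic ball, of radius $\pi/8$ in compact
type. It is convex, since $X$ is either a Hadamard manifold or has convexity
radius $\pi/4$. As $G(0)=0$, the integral defines a continuous vector field of
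$o\in C$. For $o\in\partial C$, the direction $\xi$ from $o$ to any point of
$\Omega$ points strictly into $C$, and hence so does the field. By Brouwer's
theorem it vanishes at some $o\in C$. In compact type the triangle inequality
gives $r\le\pi/4$ on $C$.
\end{proof}

Fix this pole, put $B=B_R(o)$, and multiply $g$ by a positive constant so that
\[
 \int_\Omega G^2\dv=1 .
\]
The trial functions $u_v=G(r)\ip v\xi$ are Lipschitz and have mean zero on
$\Omega$. By \eqref{eq:gradient}, the quadratic forms $\int_\Omega u_v^2\dv$
and $\int_\Omega|\nabla u_v|^2\dv$ are represented by
\[
 M=\int_\Omega G^2P_\xi\dv,\qquad
 K=\int_\Omega\bigl(G'^2P_\xi+G^2A_r(\xi)\bigr)\dv .
\]
Note that $\tr M=1$. For $v\ne0$ the function $u_v$ vanishes only on a null
set and has mean zero, so it is not constant on the connected set $\Omega$.
Thus $M$ and $K$ are positive definite.

\begin{lemma}[Variational bound]\label{lem:ritz}
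We have $\displaystyle\sum_{j=1}^m\frac1{\mu_j(\Omega)}\ge\frac1{\ip KM}$.
\end{lemma}

\begin{proof}
By the min--max principle, the $j$th smallest eigenvalue of $K$ relative to
$M$ is at least $\mu_j(\Omega)$. So the sum is at least $\tr(K^{-1}M)$; this
is the trace principle of Hersch \cite{He}. The Cauchy--Schwarz inequality for
the matrices $K^{-1/2}M^{1/2}$ and $K^{1/2}M^{1/2}$ gives
$1=(\tr M)^2\le\tr(K^{-1}M)\tr(KM)$.
\end{proof}

\section{The mass--stiffness comparison}\label{sec:comparison}

\subsection{Freezing the angular coefficients}

Write
\begin{equation}\label{eq:split}
 K=\int_\Omega G^2A_R(\xi)\dv+\int_\Omega F\dv,\qquad
 F=G'^2P_\xi+G^2\bigl(A_r(\xi)-A_R(\xi)\bigr).
\end{equation}
Since $p_r$ and $w_r$ decrease, and $G'=0$ outside $B$,
\begin{equation}\label{eq:sign}
 F\succeq0\ \text{ on }B,\qquad F\preceq0\ \text{ on }\Omega\setminus B .
\end{equation}
Put $b=\int_BG^2\dv$, and define
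\[
 D=\frac{\lambda-\kappa_R}m(1-b)+\int_{B\setminus\Omega}\ip FM\dv,\qquad
 E=\int_\Omega G^2\ip{A_R(\xi)}M\dv-\frac{\kappa_R}m .
\]

\begin{proposition}\label{prop:comparison}
We have
\begin{equation}\label{eq:comparison}
 \ip KM\le\frac\lambda m+E-D ,
\end{equation}
and $D>0$ unless $\Omega=B$.
\end{proposition}

\begin{proof}
On $B$ the functions $u_v$ are Neumann eigenfunctions. Their mass matrix there
is $\frac bmI$, so their stiffness matrix is $\frac{\lambda b}mI$. Subtracting
$\int_BG^2A_R\dv=\frac{\kappa_Rb}mI$ gives
\begin{equation}\label{eq:Fball}
 \int_BF\dv=\frac{(\lambda-\kappa_R)\,b}m\,I .
\end{equation}
By \eqref{eq:sign} and $\tr M=1$,
\[
 \int_\Omega\ip FM\dv\le\int_{\Omega\cap B}\ip FM\dv
 =\frac{(\lambda-\kappa_R)\,b}m-\int_{B\setminus\Omega}\ip FM\dv .
\]
Together with \eqref{eq:split}, this is \eqref{eq:comparison}.

Since $\tr F\ge G'^2>0$ in $B$, \eqref{eq:Fball} shows that
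$\lambda>\kappa_R$. Since $|\Omega\setminus B|=|B\setminus\Omega|$,
\[
 1-b=\int_{B\setminus\Omega}\bigl(g(R)^2-G^2\bigr)\dv ,
\]
and this integrand is positive. Hence $D>0$ unless $|B\setminus\Omega|=0$. In
that case $\Omega$ and $B$ differ by a null set, so they have the same
closure. Each is the interior of its closure, so $\Omega=B$.
\end{proof}

\subsection{The frozen term}

Let $N=\int_\Omega G^2L_\xi\dv$. It has trace $k$, so the trace-free parts of
$M$ and $N$ are $M_0=M-\frac1mI$ and $N_0=N-\frac kmI$.

\begin{lemma}\label{lem:E}
With $\gamma=(k-1)w_R-kp_R$,
\begin{equation}\label{eq:E}
 E=\frac{w_R-p_R}k\norm{N_0}^2-w_R\norm{M_0}^2
 \le\frac\gamma{k^2}\norm{N_0}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Integrate \eqref{eq:hopf} in both variables against $G^2\dv$ on $\Omega$. This
gives $\norm N^2=k\ip NM$. Subtracting $k^2/m$ from both sides, we get
\[
 \norm{N_0}^2=k\ip{N_0}{M_0}.
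\]
In particular $\norm{N_0}\le k\norm{M_0}$, by Cauchy--Schwarz. On the other
hand, \eqref{eq:A} gives
\[
 \int_\Omega G^2A_R\dv=\frac{\kappa_R}mI+(w_R-p_R)N_0-w_RM_0 .
\]
Pairing with $M$ yields the identity in \eqref{eq:E}, and
$\norm{M_0}\ge\norm{N_0}/k$ yields the inequality.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

Geodesic balls give equality in \eqref{eq:main} by \eqref{eq:ball}. Suppose
that $\Omega$ is not a geodesic ball, so that $D>0$. By Lemma~\ref{lem:ritz}
and Proposition~\ref{prop:comparison}, \eqref{eq:main} holds strictly as soon
as $E<D$, and in particular as soon as $E\le0$.

\begin{proof}[Proof of Theorem~\ref{thm:noncompact}]
Here $w_R=p_R/\cosh^2R<p_R$, so $E\le0$ by \eqref{eq:E}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact} outside the case
\eqref{eq:gap}]
If $k=m$, then $L_\xi=I$ and $N_0=0$, so $E\le0$. In general
$w_R=\csc^2R+\sec^2R$, and therefore
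\[
 \gamma=(k-1)\sec^2R-\csc^2R .
\]
Thus $E\le0$ whenever $\cot^2R\ge k-1$. As
$\cot^2R\ge\cot^2(\pi/8)=3+2\sqrt2$, this covers $k=1,2,4$. It also covers
$\OP^2$ for $R\le\arctan(1/\sqrt7)$.
\end{proof}

\section{The remaining Cayley interval}\label{sec:cayley}

Let $X=\OP^2$, so that $m=16$ and $k=8$, and let $R\le\pi/8$. Meng
\cite[Section 9]{Me} showed that his affine bounds cannot suffice in the case
\eqref{eq:gap}, and suggested using their remainders. In our setting the
remainder is $D$. The next proposition shows that $E<D$ whenever $\Omega$ is
not a ball, and so completes the proof of Theorem~\ref{thm:compact}.

\begin{proposition}\label{prop:cayley}
If $E>0$, then $D>E$.
\end{proposition}

We first sharpen \eqref{eq:sign}. For $0\le r\le R$, put
\[
 \tau(r)=\frac1b\int_{B\setminus B_r(o)}G^2\dv .
\]
Under the probability measure $b^{-1}G^2\dv$ on $B$, the variables $\tau$ and
$\xi$ are independent and uniformly distributed on $(0,1)$ and $S$.

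\begin{lemma}\label{lem:F}
On $B$ we have $F\succeq\frac7{10}\,\tau\,G^2(I-P_\xi)$.
\end{lemma}

\begin{proof}
The function $g/\psi$, where $\psi=\sin r\cos r$, is decreasing. This is known
\cite[Section 4]{MW}, and can be seen as follows. Here $J=\sin^{15}r\cos^7r$
and $\kappa_r=15\csc^2r+7\sec^2r$, and direct computation gives
$(J\psi')'=(\kappa_r-48)J\psi$. Since $\lambda>\kappa_R>48$, \eqref{eq:ode}
shows that $J(g'\psi-g\psi')$, which vanishes at $0$, has derivative
$(48-\lambda)Jg\psi<0$.

In the variable $y=\sin^2r/\sin^2R\in(0,1]$, the measure $g^2J\dd r$ is a
constant multiple of $h(y)y^8\dd y$, where $h=(g/\psi)^2\cos^8r$ is
decreasing. So $(1-\tau)/y^9$, which is proportional to a weighted mean of $h$
over $(0,y)$, is decreasing. It equals $1$ at $y=1$, whence
\[
 \tau\le1-y^9\le9(1-y).
\]
Finally, for $r<R$,
\[
 p_r-p_R\ge w_r-w_R
 =(1-y)\bigl(\csc^2r-\tan^2R\,\sec^2r\bigr)\ge\tfrac{63}{10}(1-y),
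\]
because $\csc^2(\pi/8)>6.8$ and $\tan^2(\pi/8)\sec^2(\pi/8)<0.3$. Both
differences are thus at least $\frac7{10}\tau$, and \eqref{eq:A} gives the
claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cayley}]
Put $t=\norm{N_0}/2$. We have $N_0=\int_\Omega G^2(L_\xi-\frac12I)\dv$ and
$\norm{L_\xi-\frac12I}=2$, so $t\le1$. Also $t>0$, by \eqref{eq:E} and $E>0$.
Since $\gamma$ increases with $R$, we have $\gamma\le24-16\sqrt2<\frac75$, and
\eqref{eq:E} gives
\begin{equation}\label{eq:Eupper}
 E<\tfrac7{80}\,t^2 .
\end{equation}

The identity in \eqref{eq:E} and $E>0$ also imply
$\norm{M_0}^2<\frac12\sin^2R<\frac3{16}$. Hence
$\norm M^2=\norm{M_0}^2+\frac1{16}<\frac14$, and so
$\ip{I-P_\xi}M\ge\frac12$. By Lemma~\ref{lem:F},
$\ip FM\ge\frac7{20}\tau G^2$ on $B$. The same lemma, with the trace of
\eqref{eq:Fball} and $\int_B\tau G^2\dv=b/2$, gives
$\lambda-\kappa_R\ge\frac{21}4$, so that
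$(\lambda-\kappa_R)/16\ge\frac7{40}$. Therefore
\begin{equation}\label{eq:Dlower}
 D\ge\frac7{20}\Bigl(\frac{1-b}2+\int_{B\setminus\Omega}\tau G^2\dv\Bigr)
 =\frac7{20}\Bigl(\frac12-\int_{B\cap\Omega}\tau G^2\dv\Bigr).
\end{equation}

To bound the last integral, let
\[
 \phi(\xi)=\frac t2-\frac18\bigl\langle N_0,L_\xi-\tfrac12I\bigr\rangle .
\]
Then $0\le\phi\le t$ by Cauchy--Schwarz, and $\int_S\phi\dd\sigma=t/2$ by
Lemma~\ref{lem:hopf}. It follows that $\int_S\phi^2\dd\sigma\le t^2/2$.
Moreover
\[
 \int_\Omega\phi\,G^2\dv=\frac t2-\frac18\norm{N_0}^2=\frac{t-t^2}2 .
\]
Using $\tau\le(\tau-\phi)_++\phi$ and $b\le1$, we obtain
\begin{align*}
 \int_{B\cap\Omega}\tau G^2\dv
 &\le\int_B(\tau-\phi)_+G^2\dv+\int_\Omega\phi\,G^2\dv\\
 &=\frac b2\int_S(1-\phi)^2\dd\sigma+\frac{t-t^2}2
 \le\frac12-\frac{t^2}4 .
\end{align*}
Now \eqref{eq:Dlower} and \eqref{eq:Eupper} give $D\ge\frac7{80}t^2>E$.
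\end{proof}

\section{Further consequences}

\begin{remark}
With $k=1$, $s=r$ and $c=1$, Sections~\ref{sec:tools}--\ref{sec:proofs} apply
in $\R^m$ and reprove the theorem of He, Li and Tang \cite{HLT}.
Lemma~\ref{lem:E} then reads $E=-\norm{M_0}^2/R^2$.
\end{remark}

\begin{remark}
If $X\ne\OP^2$, the radius $\pi/8$ in Theorem~\ref{thm:compact} can be
replaced by $\pi/6$. The ball $C$ of Lemma~\ref{lem:center} is still convex.
We have $R\le\pi/6$ and $r\le\pi/3\le\pi/2-R$ on $\Omega$. Since
$p_r=\csc^2r$ and $w_r=4\csc^2(2r)$, this is enough for \eqref{eq:sign}.
Finally $\cot^2R\ge3$, so $E\le0$ as in Section~\ref{sec:proofs}.
\end{remark}

\end{document}
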